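\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{utheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}

\newcommand{\bbG}{\mathbb G}\newcommand{\bbP}{\mathbb P}
\newcommand{\bbB}{\mathbb B}\newcommand{\bbT}{\mathbb T}
\newcommand{\bbQ}{\mathbb Q}\newcommand{\bbL}{\mathbb L}
\newcommand{\bbU}{\mathbb U}\newcommand{\bbS}{\mathbb S}
\newcommand{\frg}{\mathfrak g}\newcommand{\frp}{\mathfrak p}
\newcommand{\frq}{\mathfrak q}\newcommand{\frt}{\mathfrak t}
\newcommand{\frh}{\mathfrak h}\newcommand{\frl}{\mathfrak l}
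\newcommand{\fru}{\mathfrak u}\newcommand{\frs}{\mathfrak s}
\newcommand{\fro}{\mathfrak o}
\newcommand{\cO}{\mathcal O}\newcommand{\cF}{\mathcal F}
\newcommand{\vF}{\check{\mathcal F}}
\newcommand{\alg}{\mathrm{alg}}\newcommand{\an}{\mathrm{an}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Lift}{Lift}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\tr}{tr}
\begin{document}

\title[Globalizing category $\cO^\infty$]{Globalizing category $\cO^\infty$ through the regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agrawal and Strauch attach a locally analytic representation of a split $p$-adic reductive group to a module in the extension closure of parabolic category $\cO$ and a strongly admissible smooth representation of the parabolic subgroup. Their main theorem says that this construction yields admissible representations, is exact in both variables, and is compatible with enlarging the parabolic. We give a short proof. Over a maximal compact subgroup $G_0$, all three assertions reduce to the case of the regular smooth representation, for which the functor is dual to $D(G_0)\otimes_{U(\frg)}-$. The flatness of $D(G_0)$ over $U(\frg)$ then follows from Taylor's formula and the Hahn--Banach theorem. We also determine exactly when the logarithmic lift used in the construction exists.
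\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a finite extension $F$ of $\bbQ_p$ and a connected split reductive $F$-group $\bbG$. Choose a split maximal torus $\bbT$, a Borel subgroup $\bbB\supseteq\bbT$, and a parabolic subgroup $\bbP\supseteq\bbB$. Orlik and Strauch \cite{OS15} showed how to pass from the category $\cO^\frp_\alg$ of modules with algebraic weights in parabolic category $\cO$ to locally analytic representations of $G=\bbG(F)$. Agrawal and Strauch \cite{AS} enlarged the source of this functor to the extension closure $\cO^{\frp,\infty}_\alg$, where $\frt$ may act with nontrivial Jordan blocks.

Their construction has two steps. First, a logarithm $\log:T\to\frt_E$ is used to integrate the action of $\frp$ on a module $M$ to an action of $P$. The result, $\Lift(M,\log)$, is a module over the subring $D(\frg,P)$ that $U(\frg)$ and $D(P)$ generate in the distribution algebra $D(G)$. Second, given a strongly admissible smooth representation $V$ of $P$, one forms
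\[ \vF^G_P(M,V)=D(G)\otimes_{D(\frg,P)}\big(\Lift(M,\log)\otimes V'\big),\qquad \cF^G_P(M,V)=\vF^G_P(M,V)'. \]

The first step needs a proviso. The lift always exists if $\bbP=\bbB$, or if $\log$ comes from a single branch of the logarithm on $F^\times$. For arbitrary $\bbP$ and $\log$, contrary to what is stated in \cite{AS}, the formulas prescribing it can be inconsistent (example \ref{counterexample}). Proposition \ref{lift} gives a necessary and sufficient condition for existence. We prove the main theorem of \cite{AS} in every case in which its terms are defined.

\begin{utheorem}
Let $M$ range over $\cO^{\frp,\infty}_\alg$ and $V$ over the strongly admissible smooth representations of $P$. Whenever the lifts involved exist, the following hold.
\begin{enumerate}[(i)]
\item (Theorem \ref{coadmissibility}) The $D(G)$-module $\vF^G_P(M,V)$ is coadmissible, so the $G$-representation $\cF^G_P(M,V)$ is admissible.
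\item (Theorem \ref{exactness}) Both $\vF^G_P$ and $\cF^G_P$ are exact in $M$ and in $V$.
\item (Theorem \ref{PQ}) For a parabolic subgroup $\bbQ\supseteq\bbP$ and $M\in\cO^{\frq,\infty}_\alg$, we have
\[ \vF^G_P(M,V)\cong\vF^G_Q(M,\ind_P^Q V) \]
as $D(G)$-modules, naturally in $M$ and $V$. Here $\ind$ is unnormalized smooth induction.
\end{enumerate}
\end{utheorem}

The proof rests on one observation. Let $G_0$ be a hyperspecial maximal compact subgroup and $P_0=G_0\cap P$. As a $D(G_0)$-module, $\vF^G_P(M,V)$ is an additive functor of $V|_{P_0}$, and $V|_{P_0}$ is a direct summand of some $C^\infty(P_0)^{\oplus r}$. The value of this functor on $C^\infty(P_0)$ is
\[ D(G_0)\otimes_{U(\frg)}M. \]
This module is finitely presented, which gives (i). It does not involve $P$, which gives (iii). Exactness in $V$ is automatic, and exactness in $M$ follows from the flatness of $D(G_0)$ over $U(\frg)$. Dually, flatness says that a compatible system of invariant differential equations on $G_0$ has a locally analytic solution. As $G_0$ is totally disconnected, it is enough to find a convergent Taylor series solving the system at each point, and the Hahn--Banach theorem provides one.

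In \cite{AS}, each assertion has its own machinery. Assertion (i) uses a finite generation theorem proved with rigid analytic subgroups. Assertion (ii) uses a Fr\'echet--Stein structure on the distributions supported on $P_0$, Kohlhaase's freeness theorem for the Banach completions $D_r(G_0)$ \cite{Ko}, and the flatness of the Arens--Michael envelope of $U(\frg)$ \cite{ScSt}. Assertion (iii) uses a tensor-hom adjunction for abstract $D(\frg,P)$-modules and the computation of the dual of a locally analytic induction by completed tensor products. The exactness proof in \cite[proposition 3.7]{OS14}, for modules with semisimple action of $\frt$, also depends on the structure of the rings $D_r$. None of these tools is needed here. What we quote about distribution algebras is listed in section \ref{quoted}. It consists of the foundations needed to speak of admissibility and two short lemmas on the ring $D(\frg,P)$, which \cite{AS} uses as well.

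\subsection*{Structure of the paper}

Part I constructs the lift and deduces the theorem from three general statements: corollary \ref{flat}, lemma \ref{module-structure} and proposition \ref{tensor-identity}. These are proved in part II, which uses nothing from part I beyond section \ref{preliminaries}.

\subsection*{Attributions}

Several ingredients are known. The flatness of $D(G_0)$ over $U(\frg)$ can be deduced from \cite{Ko,ScSt}. Our direct proof is a dual form of the Artin--Rees argument for the flatness of a completion, and it follows the pattern of the Ehrenpreis--Malgrange theorem on systems with constant coefficients. Its lattices $R_n$ are those of \cite[section 3]{ScSt}, and the duality between germs and completed enveloping algebras is found in \cite[section 1.2]{Ko} and \cite{Sch}. Proposition \ref{tensor-identity} is an instance of the classical tensor identity \cite[I.3.6]{Jan}; a version for distribution algebras is derived in \cite[section 2.3]{JLS} from the adjunction of \cite{AS}. The semisimplicity of $C^\infty(P_0)$ is used in \cite[section 4.1]{AS} to find a presentation of $V'$. The endomorphisms $\nu$ of section \ref{lifting} appear in \cite[section 2.4]{AS} and are familiar from Soergel's deformation of category $\cO$; see also \cite[section 2]{HHS}. Working with arbitrary lifts, as we do in section \ref{globalization}, follows \cite{OS14,JLS}.

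\subsection*{Notation}

The coefficient field is a finite extension $E$ of $F$, with ring of integers $\fro_E$. Unadorned tensor products are over $E$, modules are left modules, and $Y'$ is the strong dual of a locally convex space $Y$. An algebraic group $\mathbb H$ has group of $F$-points $H$ and Lie algebra $\frh$. We put $\frh_E=\frh\otimes_FE$ and abbreviate $U(\frh_E)$ to $U(\frh)$.

For a locally $F$-analytic group $H$, the spaces of locally analytic and of locally constant functions $H\to E$ are $C^\an(H)$ and $C^\infty(H)$, and $D(H)=C^\an(H)'$. The group $H$ acts on $C^\infty(H)$ by left translation. The Lie algebra acts on $C^\an(H)$ by differentiating \emph{right} translation, so that
\[ (xf)(h)=\frac{d}{dt}f(h\exp(tx))\Big|_{t=0},\qquad (\mu u)(f)=\mu(uf) \]
for $x\in\frh$, $\mu\in D(H)$ and $u\in U(\frh)\subseteq D(H)$.

We let $G_0$ be the group of integral points of a split reductive model of $(\bbG,\bbT)$, and we put $P_0=G_0\cap P$ and $Q_0=G_0\cap Q$. The Iwasawa decomposition gives $G=G_0P$.

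\part*{Part I}

\section{Preliminaries}\label{preliminaries}

\subsection{Distribution algebras}\label{quoted}

Let $H$ be a locally $F$-analytic group. Besides the Hahn--Banach theorem \cite[section 9]{NFA}, we use the following facts.

\begin{para}\label{duality}
(\cite[sections 1--3]{ST02}.) Spaces of compact type are reflexive, and strong duality exchanges them with nuclear Fr\'echet spaces. A continuous linear bijection between spaces of compact type is a topological isomorphism \cite[theorem 1.1.17]{Em}. If $H$ is compact, $C^\an(H)$ is of compact type.

Multiplication in $D(H)$ is separately continuous. If $Y$ is a locally analytic representation of compact type, then $Y'$ is a separately continuous $D(H)$-module with $(\delta_h\lambda)(y)=\lambda(h^{-1}y)$. The Dirac distributions $\delta_h$ span a dense subspace of $D(H)$. Hence a continuous $H$-equivariant linear map between separately continuous Hausdorff $D(H)$-modules is $D(H)$-linear.
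\end{para}

\begin{para}\label{coadmissible}
(\cite[sections 3, 5 and 6]{ST03}.) If $H$ is compact, a finitely presented $D(H)$-module is coadmissible. Its canonical topology is the quotient topology for any finite presentation and makes it a nuclear Fr\'echet space. For general $H$, coadmissibility is tested on any one compact open subgroup, and strong duality is an exact anti-equivalence from coadmissible modules to admissible representations.
\end{para}

\begin{para}\label{ring}
(\cite[lemmas 4.1 and 4.2]{ScSt}.) For $H=P$ or $H=P_0$, let $D(\frg,H)\subseteq D(G)$ be the subring generated by $U(\frg)$ and $D(H)$. Multiplication gives bijections
\begin{equation}\label{pbw}
D(H)\otimes_{U(\frp)}U(\frg)\xrightarrow{\ \sim\ }D(\frg,H)\xleftarrow{\ \sim\ }U(\frg)\otimes_{U(\frp)}D(H),
\end{equation}
which are exchanged by inversion on $G$. For every $D(\frg,P)$-module $X$, the natural map
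\begin{equation}\label{iwasawa}
D(G_0)\otimes_{D(\frg,P_0)}X\longrightarrow D(G)\otimes_{D(\frg,P)}X
\end{equation}
is bijective. These two statements reflect the product structure of the big cell and the equality $G=G_0P$, respectively.
\end{para}

\begin{definition}
For $H=P$ or $H=P_0$, a \emph{$(\frg,H)$-module} is a $\frg$-module $M$ with a linear action of $H$ such that $M$ is a union of finite dimensional locally analytic $H$-subrepresentations, the derived action of $\frp$ is the given one, and $h(xm)=(\Ad(h)x)(hm)$ for $h\in H$, $x\in\frg$, $m\in M$.
\end{definition}

\subsection{Smooth representations}

A smooth representation $V$ of $P$ or of $P_0$ is \emph{strongly admissible} if $V|_K$ embeds in a finite sum of copies of $C^\infty(K)$ for some compact open subgroup $K$. Such a $V$ has countable dimension. With its finest locally convex topology it is therefore a locally analytic representation of compact type, and $V'$ is its full linear dual.

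\begin{lemma}\label{summand}
If $V$ is strongly admissible, then $V|_{P_0}$ is a direct summand of $C^\infty(P_0)^{\oplus r}$ for some $r$.
\end{lemma}

\begin{proof}
The defining condition passes to open subgroups of $K$, so we may take $K\subseteq P_0$. Then $V\hookrightarrow\ind_K^{P_0}V\hookrightarrow\ind_K^{P_0}C^\infty(K)^{\oplus r}=C^\infty(P_0)^{\oplus r}$. The embedding splits, because smooth representations of a compact group over $E$ are semisimple.
\end{proof}

\section{Lifting to the parabolic subgroup}\label{lifting}

\subsection{Definition of the lift}

An object of $\cO^{\frp,\infty}_\alg$ is a finitely generated $\frg$-module $M$ which is a union of finite dimensional $\frp$-submodules and has a decomposition $M=\bigoplus_{\lambda\in X^*(\bbT)}M_\lambda$, where $M_\lambda$ is the generalized eigenspace of $\frt$ for $d\lambda$. A \emph{logarithm} is a locally analytic homomorphism $\log:T\to\frt_E$ inverting the exponential map near the identity. Fix $M$ and $\log$.

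\begin{para}
For $y\in\frt_E$, let $\nu(y)$ be the operator on $M$ equal to $y-d\lambda(y)$ on $M_\lambda$. These operators are locally nilpotent, commute with one another, and preserve every $\frt$-submodule. If $x\in\frg$ has weight $\alpha$ (possibly zero), then
\[ \big(y-d\lambda(y)-d\alpha(y)\big)\,x=x\,\big(y-d\lambda(y)\big) \]
in $U(\frg)$. It follows that $xM_\lambda\subseteq M_{\lambda+\alpha}$ and that $\nu(y)\in\End_\frg(M)$. In particular, root vectors of $\frp$ act nilpotently on finite dimensional $\frp$-submodules.
\end{para}

\begin{definition}
The module $\Lift(M,\log)$, if it exists, is $M$ with an action of $P$ such that
\begin{enumerate}
\item[(L1)] $t\in T$ acts on $M_\lambda$ by $\lambda(t)\exp(\nu(\log t))$, and
\item[(L2)] $\exp(x)$ acts by $\sum_k x^k/k!$ for every root vector $x\in\frp$.
\end{enumerate}
\end{definition}

These are the formulas of \cite[section 2]{AS}. Since $T$ and the root subgroups generate $P$, there is at most one such action. For the same reason every $\frg$-linear map between lifts is $P$-equivariant, and a lift to $Q\supseteq P$ restricts to the lift to $P$.

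\subsection{Existence}

Write $\bbP=\bbU\rtimes\bbL$ for the Levi decomposition with $\bbT\subseteq\bbL$, and let $\bbS=\bbT\cap[\bbL,\bbL]$. This is the subtorus generated by the coroots of $\bbL$. It is a direct factor of the split torus $\bbT$. Thus $\bbP\to\bbL/[\bbL,\bbL]=\bbT/\bbS$ gives a homomorphism $P\to T/S$ which extends the projection of $T$ and kills all root subgroups.

\begin{proposition}\label{lift}
The lift $\Lift(M,\log)$ exists if and only if $\nu(\log s)=0$ for all $s\in S$. In that case it is a $(\frg,P)$-module.
\end{proposition}

\begin{proof}
By $\mathfrak{sl}_2$-theory, $\frs$ acts semisimply on finite dimensional $\frp$-modules. So $\nu(\frs)=0$, and we extend $\nu$ to $\frp$ through $\frp\to\frt/\frs$. Then
\[ x*m=xm-\nu(x)m \]
is a second action of $\frp$ on $M$, in which $\frt$ acts on $M_\lambda$ by the character $d\lambda$.

This action integrates to an algebraic action $\rho$ of $\bbP$ in the usual way (cf.\ \cite[lemma 3.2]{OS15}). Indeed, let $W\subseteq M$ be a finite dimensional $\frp$-submodule; it is also stable under $*$. The $*$-action of $\frl$ on $W$ integrates to $\bbL$ by highest weight theory \cite[II.1.20]{Jan}. The action of $\fru$ raises weights, so it is nilpotent and exponentiates to $\bbU$. In characteristic zero, a linear map between algebraic representations of a connected group is equivariant if it commutes with the Lie algebra. Applied to $\fru_E\otimes W\to W$, this shows that the actions of $\bbL$ and $\bbU$ combine to one of $\bbP$. It also shows that these actions are compatible as $W$ grows, that $\rho$ commutes with the operators $\nu(y)$, and that the original action map $\frg_E\otimes M\to M$ is $\rho$-equivariant, since
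\[ y*(xm)=[y,x]m+x(y*m)\qquad(y\in\frp,\ x\in\frg). \]
Note that $\rho$ satisfies (L2) and that $\rho(t)=\lambda(t)$ on $M_\lambda$.

Suppose that $\nu\circ\log$ kills $S$. Then $t\mapsto\exp(\nu(\log t))$ factors through $T/S$ and so defines a homomorphism $\epsilon:P\to\Aut_\frg(M)$. It commutes with $\rho$ and is locally analytic on each $W$, with derivative $\nu$. Therefore $h\mapsto\rho(h)\epsilon(h)$ is a $(\frg,P)$-module structure satisfying (L1) and (L2).

Conversely, an action satisfying (L2) agrees with $\rho$ on the group generated by the root subgroups. This group contains $\alpha^\vee(a)$ for each root $\alpha$ of $\bbL$ and $a\in F^\times$, so (L1) forces $\nu(\log\alpha^\vee(a))=0$. The coroots span a sublattice of finite index in $X_*(\bbS)$, so each $s\in S$ has a positive power which is a product of such elements. Hence $\nu(\log s)=0$.
\end{proof}

\begin{remark}
The condition holds for all $M$ as soon as $\log(S)\subseteq\frs_E$. This covers every logarithm when $\bbP=\bbB$. For every $\bbP$, it covers the logarithms $X_*(\bbT)\otimes_{\mathbb Z}F^\times\to X_*(\bbT)\otimes_{\mathbb Z}E$ induced by a branch $F^\times\to E$. The condition also holds for any logarithm if $M\in\cO^\frp_\alg$, since then $\nu=0$.
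\end{remark}

\section{Globalization}\label{globalization}

The logarithm plays no further role. In this section $M$ is any $(\frg,P)$-module which is finitely generated over $U(\frg)$, and $V$ is a strongly admissible smooth representation of $P$. Lifting changes neither the underlying $\frg$-modules nor the maps between them, so the results below contain the theorem of the introduction.

\subsection{Reduction to the regular representation}

\begin{para}
By lemma \ref{module-structure}, $M\otimes V'$ is a $D(\frg,P)$-module, with $P$ acting diagonally and $\frg$ acting on $M$. Put
\[ \vF^G_P(M,V)=D(G)\otimes_{D(\frg,P)}(M\otimes V'),\qquad
\vF^{G_0}_{P_0}(M,V)=D(G_0)\otimes_{D(\frg,P_0)}(M\otimes V'), \]
and $\cF^G_P(M,V)=\vF^G_P(M,V)'$. The two displayed modules are identified over $D(G_0)$ by \eqref{iwasawa}. The second one, however, makes sense for every strongly admissible representation $V$ of $P_0$, and it is an additive contravariant functor of such $V$.
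\end{para}

\begin{proposition}\label{regular}
Let $\ev_1\in C^\infty(P_0)'$ be evaluation at $1$. The map
\[ D(G_0)\otimes_{U(\frg)}M\longrightarrow\vF^{G_0}_{P_0}(M,C^\infty(P_0)),\qquad\mu\otimes m\mapsto\mu\otimes m\otimes\ev_1 \]
is an isomorphism. Consequently, for each $V$ there is an $r$ such that $\vF^G_P(-,V)$, as a functor to $D(G_0)$-modules, is a direct summand of $(D(G_0)\otimes_{U(\frg)}-)^{\oplus r}$.
\end{proposition}

\begin{proof}
For the first claim, apply $D(G_0)\otimes_{D(\frg,P_0)}-$ to proposition \ref{tensor-identity}. The second then follows from lemma \ref{summand} and additivity.
\end{proof}

\subsection{Admissibility and exactness}

\begin{theorem}\label{coadmissibility}
The module $\vF^G_P(M,V)$ is finitely presented over $D(G_0)$. Hence it is coadmissible, and $\cF^G_P(M,V)$ is admissible.
\end{theorem}

\begin{proof}
Since $U(\frg)$ is noetherian, $D(G_0)\otimes_{U(\frg)}M$ is finitely presented. Finite sums and direct summands inherit this property. Now use proposition \ref{regular} and \ref{coadmissible}.
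\end{proof}

\begin{theorem}\label{exactness}
The functors $\vF^G_P$ and $\cF^G_P$ are exact in $M$ and in $V$.
\end{theorem}

\begin{proof}
A short exact sequence of smooth representations splits over $P_0$, so the additive functor $\vF^{G_0}_{P_0}(M,-)$ takes it to an exact sequence. The functor $D(G_0)\otimes_{U(\frg)}-$ is exact by corollary \ref{flat}, and a direct summand of an exact functor is exact. So $\vF^G_P(-,V)$ is exact by proposition \ref{regular}. Exactness passes to $\cF^G_P$ by theorem \ref{coadmissibility} and \ref{coadmissible}.
\end{proof}

\subsection{Enlarging the parabolic}

\begin{para}\label{induction}
Let $\bbQ\supseteq\bbP$ be parabolic. The representation $\ind_P^QV$ consists of the locally constant $f:Q\to V$ with $f(qh)=h^{-1}f(q)$ for $h\in P$, and $Q$ acts by left translation. The map $e:\ind_P^QV\to V$, $f\mapsto f(1)$, is $P$-equivariant. As $Q=Q_0P$, restriction of functions identifies $\ind_P^QV$ with $\ind_{P_0}^{Q_0}V$. Moreover
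\[ \ind_{P_0}^{Q_0}C^\infty(P_0)\cong C^\infty(Q_0),\qquad f\mapsto\big(q\mapsto f(q)(1)\big), \]
and under this isomorphism $\ev_1\circ e$ becomes $\ev_1$. In particular, lemma \ref{summand} shows that $\ind_P^QV$ is strongly admissible.
\end{para}

\begin{theorem}\label{PQ}
If $M$ is the restriction of a $(\frg,Q)$-module, then
\[ \vF^G_P(M,V)\longrightarrow\vF^G_Q(M,\ind_P^QV),\qquad\mu\otimes m\otimes\lambda\mapsto\mu\otimes m\otimes(\lambda\circ e) \]
is an isomorphism of $D(G)$-modules, natural in $M$ and $V$.
\end{theorem}

\begin{proof}
The map $1\otimes e':M\otimes V'\to M\otimes(\ind_P^QV)'$ is $\frg$-linear. For each finite dimensional $Q$-stable $W\subseteq M$, it restricts to a continuous $P$-equivariant map $W\otimes V'\to W\otimes(\ind_P^QV)'$. So it is $D(\frg,P)$-linear by \ref{duality}. The map in the statement is thus well defined, $D(G)$-linear and natural.

By \eqref{iwasawa} for $P$ and for $Q$, it is identified with the map
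\[ \vF^{G_0}_{P_0}(M,V)\longrightarrow\vF^{G_0}_{Q_0}(M,\ind_{P_0}^{Q_0}V) \]
given by the same formula. This is a natural transformation between additive functors on strongly admissible representations of $P_0$. By lemma \ref{summand}, it suffices to prove bijectivity for $V=C^\infty(P_0)$. In that case, \ref{induction} and proposition \ref{regular} (for $P$ and for $Q$) identify the map with the identity of $D(G_0)\otimes_{U(\frg)}M$.
\end{proof}

\section{An example}

The condition in proposition \ref{lift} is not automatic.

\begin{example}\label{counterexample}
Take $F=\bbQ_p$ and $\bbP=\bbG=\mathrm{GL}_2$, with the diagonal torus. Let $N\neq0$ be a nilpotent operator on $M=E^2$, and let $x\in\frg$ act by $\tr(x)N$. Then $M\in\cO^{\frg,\infty}_\alg$. Write $\log_c$ for the branch with $\log_c(p)=c$, and use the logarithm
\[ \log\diag(a,d)=\diag(\log_0a,\log_1d). \]
By (L1), the matrix $\diag(p^{-1},p)$ has to act by $1+N$. But it is a product of elementary matrices, which act trivially by (L2). So $\Lift(M,\log)$ does not exist.

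The step of \cite{AS} which fails here is the last lemma of section 2.3 there. It asserts that a logarithm maps every subtorus into its Lie algebra, and its proof assumes that each element of a split torus has a positive power in the maximal compact subgroup.
\end{example}

\part*{Part II}

\section{Flatness of \texorpdfstring{$D(H)$ over $U(\frh)$}{D(H) over U(h)}}

In this section $H$ is any compact locally $F$-analytic group.

\subsection{Taylor series}

Choose a basis $x_1,\dots,x_d$ of $\frh$, scaled so that its structure constants are integral. For $a\in\mathbb N^d$ put $x^a=x_1^{a_1}\cdots x_d^{a_d}$, and for $n\geq0$ let
\[ R_n=\bigoplus_{a\in\mathbb N^d}\fro_E\,p^{n|a|}x^a\subseteq U(\frh). \]
By the Poincar\'e--Birkhoff--Witt theorem, $R_n$ is the enveloping algebra of the Lie algebra $\bigoplus_i\fro_E\,p^nx_i$. Its associated graded ring is a polynomial ring over $\fro_E$, so $R_n$ is noetherian. We have $R_{n+1}\subseteq R_n$ and $R_n[1/p]=U(\frh)$, and $R_n$ is the unit ball of a norm on $U(\frh)$.

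\begin{lemma}\label{taylor}
Fix $h\in H$. Sending $f$ to the linear form $\ell_f(u)=(uf)(h)$ is a bijection from germs of locally analytic functions at $h$ to linear forms on $U(\frh)$ that are bounded on some $R_n$.
\end{lemma}

\begin{proof}
In the chart $(t_1,\dots,t_d)\mapsto h\exp(t_1x_1)\cdots\exp(t_dx_d)$, the Taylor series of $f$ is $\sum_a\ell_f(x^a)\,t^a/a!$. Germs correspond bijectively to power series converging near $0$, and the $x^a$ form a basis of $U(\frh)$. Since $|p|^{|a|}\leq|a!|\leq1$, a series $\sum_a\ell(x^a)\,t^a/a!$ converges near $0$ if and only if the numbers $p^{n|a|}\ell(x^a)$ are bounded for some $n$.
\end{proof}

\subsection{Solving invariant differential equations}

By Baer's criterion, the next result says that $C^\an(H)$ is an injective $U(\frh)$-module.

\begin{theorem}\label{injective}
Let $I\subseteq U(\frh)$ be a left ideal and $\varphi:I\to C^\an(H)$ a $U(\frh)$-linear map. Then there is an $f\in C^\an(H)$ with $\varphi(u)=uf$ for all $u\in I$.
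\end{theorem}

\begin{proof}
Let $u_1,\dots,u_s$ generate $I$. We have to solve the equations $u_if=\varphi(u_i)$. Every open cover of $H$ is refined by a finite partition into open sets, so it is enough to solve them near a given point $h$.

Define $\ell:I\to E$ by $\ell(u)=\varphi(u)(h)$. Then $\ell(uu_i)=\ell_{\varphi(u_i)}(u)$ for all $u\in U(\frh)$. By lemma \ref{taylor}, there is an $n$ such that $\ell$ is bounded on $J=\sum_iR_nu_i$. The left ideal $I\cap R_n$ of $R_n$ is finitely generated and lies in $I=J[1/p]$, so it lies in $p^{-k}J$ for some $k$. Thus $\ell$ is bounded on $I\cap R_n$.

By the Hahn--Banach theorem, $\ell$ extends to a linear form on $U(\frh)$ that is bounded on $R_n$. By lemma \ref{taylor}, this extension is $\ell_f$ for a germ $f$ at $h$. For all $u\in U(\frh)$ we now have
\[ \ell_{u_if}(u)=\ell_f(uu_i)=\ell(uu_i)=\ell_{\varphi(u_i)}(u). \]
So $u_if=\varphi(u_i)$ near $h$, again by lemma \ref{taylor}.
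\end{proof}

\subsection{Duality}

If $N$ is a finitely generated $U(\frh)$-module, then $D(H)\otimes_{U(\frh)}N$ is finitely presented, hence a nuclear Fr\'echet space by \ref{coadmissible}.

\begin{lemma}\label{dual}
The pairing $\langle\mu\otimes v,\varphi\rangle=\mu(\varphi(v))$ gives a linear bijection
\[ \Hom_{U(\frh)}(N,C^\an(H))\xrightarrow{\ \sim\ }\big(D(H)\otimes_{U(\frh)}N\big)'. \]
\end{lemma}

\begin{proof}
The pairing is well defined because $(\mu u)(f)=\mu(uf)$. For free $N$, the claim is the reflexivity of $C^\an(H)$. In general, choose a presentation $U(\frh)^l\to U(\frh)^k\to N\to0$. Both sides are then the kernel of the induced map $C^\an(H)^k\to C^\an(H)^l$.
\end{proof}

\begin{corollary}\label{flat}
The algebra $D(H)$ is flat as a right $U(\frh)$-module.
\end{corollary}

\begin{proof}
Let $I$ be a left ideal, and suppose that $\xi=\sum_j\mu_j\otimes v_j\in D(H)\otimes_{U(\frh)}I$ has image $\sum_j\mu_jv_j=0$ in $D(H)$. We must show that $\xi=0$. Given a $U(\frh)$-linear $\varphi:I\to C^\an(H)$, choose $f$ as in theorem \ref{injective}. Then
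\[ \langle\xi,\varphi\rangle=\sum_j\mu_j(v_jf)=\Big(\sum_j\mu_jv_j\Big)(f)=0. \]
By lemma \ref{dual}, every continuous linear form on the Fr\'echet space $D(H)\otimes_{U(\frh)}I$ kills $\xi$. Hence $\xi=0$.
\end{proof}

\section{Tensor products as \texorpdfstring{$D(\frg,H)$}{D(g,H)}-modules}

Let $H$ be $P$ or $P_0$, and let $M$ be a $(\frg,H)$-module. The letter $W$ denotes a finite dimensional $H$-subrepresentation of $M$.

\subsection{The module structure}

Let $V$ be a strongly admissible smooth representation of $H$. By \ref{duality}, each $W\otimes V'=(W'\otimes V)'$ has a unique separately continuous $D(H)$-module structure in which $H$ acts diagonally. So the union $M\otimes V'$ is a $D(H)$-module. By \ref{duality} again, this structure is functorial in $M$ and $V$, is compatible with restriction from $P$ to $P_0$, and is the one used in \cite{AS}. Let $\frg$ act on $M\otimes V'$ through the first factor. The two resulting actions of $\frp$ agree, because $V$ is smooth.

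\begin{lemma}\label{module-structure}
These actions extend uniquely to an action of $D(\frg,H)$ on $X=M\otimes V'$.
\end{lemma}

\begin{proof}
Uniqueness is clear. For existence we use a commutation rule from \cite[proof of 3.5]{OS15}. Let $(x_i)$ be a basis of $\frg$. Given $x\in\frg$, write $\Ad(h)x=\sum_ic_i(h)x_i$ with $c_i\in C^\an(H)$, and for $\mu\in D(H)$ put $\mu_i(f)=\mu(c_if)$. Then
\begin{equation}\label{commutation}
\mu x=\sum_ix_i\mu_i
\end{equation}
holds both in $D(G)$ and as operators on $X$. Indeed, for $\mu=\delta_h$ it reads $\delta_hx=(\Ad(h)x)\delta_h$, and both sides are continuous in $\mu$. (On $X$, evaluate at an element of $W\otimes V'$ to obtain continuous maps $D(H)\to(W+\frg W)\otimes V'$.)

By \eqref{pbw}, the $D(\frg,H)$-module $\widetilde X=D(\frg,H)\otimes_{D(H)}X$ equals $U(\frg)\otimes_{U(\frp)}X$. So the action of $\frg$ on $X$ gives a $\frg$-linear surjection $\pi:\widetilde X\to X$. Consider the subspace of those $\eta\in\widetilde X$ with $\pi(\mu\eta)=\mu\pi(\eta)$ for all $\mu\in D(H)$. It contains $1\otimes X$, and it is $\frg$-stable by \eqref{commutation}, so it is all of $\widetilde X$. Thus $\ker\pi$ is a $D(\frg,H)$-submodule, and the quotient structure on $X$ extends the given actions.
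\end{proof}

\subsection{The tensor identity}

\begin{proposition}\label{tensor-identity}
For $H=P_0$, the $\frg$-linear map $m\mapsto m\otimes\ev_1$ induces an isomorphism of $D(\frg,H)$-modules
\[ D(\frg,H)\otimes_{U(\frg)}M\xrightarrow{\ \sim\ }M\otimes C^\infty(H)'. \]
\end{proposition}

\begin{proof}
By \eqref{pbw}, the source is $D(H)\otimes_{U(\frp)}M$. Tensor products commute with direct limits, so it suffices to show that
\[ \theta:D(H)\otimes_{U(\frp)}W\longrightarrow W\otimes C^\infty(H)',\qquad\mu\otimes w\mapsto\mu\cdot(w\otimes\ev_1) \]
is bijective for every $W$. This is a continuous map of nuclear Fr\'echet spaces. By \ref{duality}, it is enough to show that its transpose is bijective. We have $\theta(\delta_h\otimes w)=hw\otimes\ev_h$, so by lemma \ref{dual} the transpose is
\[ C^\infty(H,W')\longrightarrow\Hom_{U(\frp)}(W,C^\an(H)),\qquad f\mapsto\varphi_f,\quad\varphi_f(w)(h)=f(h)(hw). \]
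The same formula defines a bijection $C^\an(H,W')\to\Hom_E(W,C^\an(H))$, with inverse given by $f(h)(w)=\varphi(h^{-1}w)(h)$. For $x\in\frp$, the Leibniz rule gives
\[ x\big(\varphi_f(w)\big)-\varphi_f(xw)=\varphi_{xf}(w). \]
Hence $\varphi_f$ is $U(\frp)$-linear if and only if $\frp$ kills $f$. By lemma \ref{taylor}, this happens if and only if $f$ is locally constant.
\end{proof}

\end{document}
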